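# Greatest subsolutions and the small-dispersal limit of the SIS patch model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Shi, Shuai and Wu described the endemic equilibrium of the SIS patch model with asymmetric movement as the susceptible dispersal rate $d_S$ tends to zero. We give a short elementary proof of their theorem, including existence and uniqueness of the equilibrium. The rescaled equilibrium is the greatest element of a set of subsolutions, and one convex combination squeezes it against the greatest element of a polytope. The argument removes their nondegeneracy hypothesis, identifies the limit in every case, and gives the optimal rate $O(\sqrt{d_S})$.

## 1. Introduction

### The model

Let $\Omega=\{1,\dots,n\}$ with $n\ge2$. Let $L$ be an irreducible $n\times n$ matrix with nonnegative off-diagonal entries and zero column sums. Let $\beta_j,\gamma_j\ge0$ and $d_S,d_I,N>0$. The equilibria of the SIS patch model are the nonnegative solutions of

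$$
\begin{aligned}
d_S(LS)_j-\frac{\beta_jS_jI_j}{S_j+I_j}+\gamma_jI_j&=0,\\
d_I(LI)_j+\frac{\beta_jS_jI_j}{S_j+I_j}-\gamma_jI_j&=0,
\end{aligned}
\qquad \sum_{k}(S_k+I_k)=N, \tag{1}
$$

where the fraction is $0$ if $S_j=I_j=0$. As in [3], we assume that the sets of high-risk and low-risk patches,

$$H^+=\{j:\beta_j>\gamma_j\},\qquad H^-=\{j:\beta_j<\gamma_j\},$$

are nonempty and cover $\Omega$. Vector inequalities are componentwise, and $u\gg0$ means that every entry is positive.

Let $\alpha\gg0$ satisfy $L\alpha=0$ and $\sum_j\alpha_j=1$. Put

$$F=\operatorname{diag}(\beta_j),\qquad V=\operatorname{diag}(\gamma_j)-d_IL,\qquad R_0=\rho(FV^{-1}).$$

Define $\alpha^*\in\mathbb R^n$ by the linear system

$$\alpha_j^*=\alpha_j\quad(j\in H^+),\qquad ((F-V)\alpha^*)_j=0\quad(j\in H^-), \tag{2}$$

whose unique solvability is proved below. Put $h_j=((F-V)\alpha^*)_j$ for $j\in H^+$. For a solution of (1), put

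$$\kappa=\sum_k(d_SS_k+d_II_k),\qquad \check I=d_II/\kappa .$$

**Theorem 1.** *Suppose $R_0>1$. For each $d_S>0$, system (1) has exactly one nonnegative solution with $I\ne0$, and it satisfies $S,I\gg0$. As $d_S\to0$, the following hold.*

**(i)** *$(S,I)\to(S^*,0)$ and $\check I\to\check I^*$, where $0<\check I_j^*\le\alpha_j$. Put $J^+=\{j:\check I_j^*=\alpha_j\}$ and $J^-=\Omega\setminus J^+$. Then $S_j^*>0$ exactly when $j\in J^-$, and $\emptyset\ne J^+\subseteq H^+$. In particular, $S_j^*>0$ on $H^-$.*

**(ii)** *If $h_j\ge0$ for all $j\in H^+$, then $J^+=H^+$, $J^-=H^-$, and*

$$S_j^*=\frac{N(\alpha_j-\alpha_j^*)}{\sum_{k\in H^-}(\alpha_k-\alpha_k^*)}\quad(j\in H^-),\qquad S_j^*=0\quad(j\in H^+).$$

**(iii)** *If $h_j<0$ for some $j\in H^+$, then $S_j^*>0$ for that same $j$. Hence $H^-\subsetneq J^-$ and $J^+\subsetneq H^+$.*

**(iv)** *In every case, $\check I^*$ is the greatest element of the polytope $\{x:0\le x\le\alpha,\ (F-V)x\ge0\}$, and*

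$$S^*=\frac{N(\alpha-\check I^*)}{\sum_k(\alpha_k-\check I_k^*)},\qquad S-S^*=O(\sqrt{d_S}),\qquad I=O(d_S).$$

### Previous results

Allen, Bolker, Lou and Nevai [1] proved existence, uniqueness and (i) for symmetric $L$. They gave sufficient conditions for $J^+=H^+$, and left open the distribution of susceptibles on high-risk patches.

The main theorem of Chen, Shi, Shuai and Wu [3, Theorem 3.9], together with their Theorem 3.3 and Lemma 3.8, treats general $L$. It gives existence, uniqueness and (i). It gives (ii) when all $h_j>0$. It gives (iii) when no $h_j$ vanishes, with $S^*$ positive on some unspecified high-risk patch.

Their proof is the simplest I know of, and it has three stages:

1. Existence and uniqueness are deduced from a convergence theorem for sublinear monotone semiflows.
2. A chain of lemmas, one of whose proofs is deferred to [1], shows that the limit exists.
3. The implicit function theorem is applied to a polynomial system at $\alpha^*$. This requires showing that a block Jacobian is invertible, which forces $h_j\ne0$. The resulting branch is then differentiated to decide whether it is admissible.

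More recently, Gao and Li [8] allowed different connectivity matrices for $S$ and $I$. They proved existence, uniqueness, and convergence to a disease-free state as $d_S\to0$. I know that work only from its abstract.

### What is new

The main contribution is the proof in Section 3. A single construction produces both the equilibrium and its limit, and a single inequality proves convergence. The criterion involving $h_j$ then becomes a comparison of two vectors. The proof uses no dynamical systems, subsequences, derivatives or implicit function theorem. Its only outside input is textbook Perron–Frobenius theory.

The proof also gives more than [3]:

- There is no nondegeneracy hypothesis: $J^+=H^+$ **if and only if** all $h_j\ge0$.
- Every patch with $h_j<0$ retains susceptibles.
- By (iv), one linear program (maximize $\sum_jx_j$ over the polytope) determines $S^*$ on all patches.
- The convergence has a rate, which Section 4 shows to be optimal.

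Section 5, which is not needed for Theorem 1, reproves the other theorems of [3] and shows that $J^+$ decreases with $d_I$.

Several ingredients are classical. The reduction in Step 1 is from [1, 3], and [1] already used upper and lower solutions for existence. Taking the greatest subsolution is Perron's method; for its polyhedral version see [5, 6]. The ratio argument in Step 4 goes back to Krasnosel'skii [10]. The new step is to carry out Perron's construction at $d_S=0$ as well, and to compare the two greatest elements directly.

## 2. Preliminaries

We use three standard facts [2, Chapters 2 and 6].

- The kernel of $L$ is spanned by a vector $\alpha\gg0$.
- If $\gamma\ne0$, then $V$ is an irreducible nonsingular M-matrix, so all entries of $V^{-1}$ are positive.
- A nonnegative matrix $B$ has a nonnegative eigenvector for $\rho(B)$. If $By\ge cy$ for some nonzero $y\ge0$, then $\rho(B)\ge c$. In particular, $\rho(B)\ge B_{jj}$.

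Thus, when $\beta,\gamma\ne0$, we have $R_0=\rho(V^{-1}F)>0$. A corresponding nonnegative eigenvector $\phi=R_0^{-1}V^{-1}F\phi$ satisfies

$$\phi\gg0,\qquad F\phi=R_0V\phi. \tag{3}$$

Put $D=\operatorname{diag}(\alpha_j)$, $Q=D^{-1}LD$ and $A=D^{-1}(F-V)D$. The rows of $Q$ sum to zero, so

$$(Au)_j=d_I\sum_{k\ne j}Q_{jk}(u_k-u_j)+(\beta_j-\gamma_j)u_j. \tag{4}$$

In particular $A\mathbf 1=\beta-\gamma$, where $\mathbf 1=(1,\dots,1)^T$. By (3), the vector $\psi=D^{-1}\phi\gg0$ satisfies

$$(A\psi)_j=\delta\beta_j\psi_j,\qquad \delta=1-1/R_0. \tag{5}$$

If $v\le w$, call $j$ a *contact index* when $v_j=w_j$. We use the following comparison principle.

**(C)** *If $v\le w$, then $(Av)_j\le(Aw)_j$ at every contact index. If a contact index exists and $v\ne w$, the inequality is strict at some contact index.*

Indeed, at a contact index the difference is $d_I\sum_{k\ne j}Q_{jk}(w_k-v_k)\ge0$. For the second assertion, irreducibility gives a contact index $j$ and a non-contact index $k$ with $Q_{jk}>0$.

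## 3. Proof of Theorem 1

**Step 1. Reduction.** Adding the two equations in (1) gives $L(d_SS+d_II)=0$, so $d_SS+d_II=\kappa\alpha$ with $\kappa>0$. Put $\varepsilon=d_S/d_I$ and $u_j=\check I_j/\alpha_j\in[0,1]$. Since the total population is $N$,

$$(S_j,I_j)=\frac{N\alpha_j\,(1-u_j,\ \varepsilon u_j)}{\sum_k\alpha_k(1-u_k+\varepsilon u_k)}. \tag{6}$$

The equation for $I$ reads $((F-V)I)_j=\beta_jI_j^2/(S_j+I_j)$, which becomes

$$(Au)_j=\beta_ju_j\,g_\varepsilon(u_j),\qquad g_\varepsilon(s)=\frac{\varepsilon s}{1-s+\varepsilon s}. \tag{7}$$

Conversely, (6) turns each solution $u\in[0,1]^n$ of (7) into a solution of (1), and $I\ne0$ exactly when $u\ne0$. On $[0,1]$, the function $g_\varepsilon$ is continuous and increases strictly from $0$ to $1$.

**Step 2. Greatest subsolutions.** Set $g_0\equiv0$, and for every $\varepsilon\ge0$ let

$$K_\varepsilon=\{u\in[0,1]^n:\ (Au)_j\ge\beta_ju_jg_\varepsilon(u_j)\text{ for all }j\}.$$

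This set is compact and contains $0$. By (C), it is closed under componentwise maxima. A point maximizing $\sum_ju_j$ on $K_\varepsilon$ is therefore its greatest element. Call it $u^\varepsilon$, and write $z=u^0$.

If $u_j^\varepsilon<1$, the $j$th constraint is an equality. Otherwise a small increase of $u_j^\varepsilon$ would preserve that constraint and, by (C), all the others.

If $u_j^\varepsilon=1$, comparison with $\mathbf 1$ gives

$$\beta_jg_\varepsilon(1)\le(Au^\varepsilon)_j\le(A\mathbf 1)_j=\beta_j-\gamma_j. \tag{8}$$

For $\varepsilon>0$ the left side is $\beta_j$, so equality holds throughout. Hence $u^\varepsilon$ solves (7). For $\varepsilon=0$, (8) is impossible when $j\in H^-$. Hence

$$z_j<1\quad\text{and}\quad(Az)_j=0\qquad(j\in H^-). \tag{9}$$

**Step 3. The squeeze.** Let $\varepsilon>0$. Since $K_\varepsilon\subseteq K_0$, we have $u^\varepsilon\le z$. Since $\delta>0$ and $g_\varepsilon(0)=0$, (5) shows that small positive multiples of $\psi$ lie in $K_\varepsilon$. Thus $u^\varepsilon\gg0$.

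Scale $\psi$ so that $\max_j\psi_j=1/2$, and put

$$m=\min_j\psi_j,\qquad t=\sqrt{2\varepsilon/(\delta m)},\qquad v=(1-t)z+t\psi.$$

Take $\varepsilon$ so small that $t\le1$. Then $0\le v_j\le1-t/2$, so $g_\varepsilon(v_j)\le2\varepsilon/t$. Using $Az\ge0$ and (5),

$$(Av)_j\ \ge\ t\delta m\,\beta_j\ =\ \frac{2\varepsilon}{t}\,\beta_j\ \ge\ \beta_jv_jg_\varepsilon(v_j).$$

So $v\in K_\varepsilon$, and therefore

$$\Bigl(1-\sqrt{2\varepsilon/(\delta m)}\Bigr)z\ \le\ u^\varepsilon\ \le\ z. \tag{10}$$

**Step 4. Uniqueness, and parts (i) and (iv).** Fix any $\varepsilon>0$, and let $u\in[0,1]^n$ be a nonzero solution of (7). Then $u\le u^\varepsilon$. Put $\theta=\min_ju_j/u_j^\varepsilon$, so that $\theta u^\varepsilon\le u$ and a contact index exists. At every contact index,

$$(A(\theta u^\varepsilon))_j=\beta_ju_jg_\varepsilon(u_j^\varepsilon)\ \ge\ \beta_ju_jg_\varepsilon(u_j)=(Au)_j.$$

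By (C), $u=\theta u^\varepsilon$. So $\theta>0$, and the display is an equality for every $j$. Taking $j\in H^+$, where $\beta_j>0$, gives $u_j=u_j^\varepsilon$. Thus $\theta=1$, which proves uniqueness.

Also $u^\varepsilon\le z$ and (9) give $u^\varepsilon\ne\mathbf 1$. Since (8) holds with equality wherever $u_j^\varepsilon=1$, (C) shows that there is no such $j$. Hence $S,I\gg0$.

By (9) and (10), the denominator in (6) tends to $\sum_k\alpha_k(1-z_k)>0$ as $\varepsilon\to0$. Substituting (10) into (6) proves (iv), with $\check I^*=Dz\gg0$. In particular,

$$J^+=\{j:z_j=1\}=\{j:S_j^*=0\}.$$

This set lies in $H^+$ by (9). It is nonempty because $z/\max_jz_j\in K_0$ and $z$ is greatest. This proves (i).

**Step 5. Parts (ii) and (iii).** We use a minimum principle:

*If $w\ge0$ on $H^+$ and $Aw\le0$ on $H^-$, then $w\ge0$.*

Indeed, a negative minimum would be attained at some $j\in H^-$, and there (4) gives $(Aw)_j>0$.

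Applying this to $\pm w$, for $w$ a solution of the homogeneous system, shows that the square linear system

$$b=1\ \text{ on }H^+,\qquad Ab=0\ \text{ on }H^-$$

has a unique solution. This is system (2), with $\alpha^*=Db$ and $h_j=\alpha_j(Ab)_j$. Applying the principle to $b-z$, using (9), and to $\mathbf 1-b$ gives

$$z\le b\le\mathbf 1.$$

If all $h_j\ge0$, then $b\in K_0$, so $b=z$. With (i) and (iv), this proves (ii).

If $z_j=1$, then $j$ is a contact index for $z\le b$, so $h_j=\alpha_j(Ab)_j\ge\alpha_j(Az)_j\ge0$. Thus $h_j<0$ forces $z_j<1$, which proves (iii). ∎

## 4. Two examples

**The rate is optimal.** Take

$$L=\begin{pmatrix}-1&1&0\\1&-2&1\\0&1&-1\end{pmatrix},\qquad d_I=1,\qquad\beta=(2,\tfrac32,0),\qquad\gamma=(1,1,1).$$

Then $R_0\ge(FV^{-1})_{11}=5/4$, $b=(1,1,\frac12)$ and $Ab=(1,0,0)$. So $z=b$ and $h_2=0$, a case excluded in [3].

Write $u=u^\varepsilon$. By (10), $(Au)_2=O(\sqrt\varepsilon)$. On the other hand, (7) gives

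$$(1-u_2+\varepsilon u_2)\,(Au)_2=\tfrac32\,\varepsilon u_2^2,\qquad u_2\to1.$$

Hence $1-u_2\ge c\sqrt\varepsilon$ for some $c>0$ and all small $\varepsilon$. So $S_2-S_2^*$ has order exactly $\sqrt{d_S}$. In particular, the equilibrium is not differentiable in $d_S$ at $0$.

**The star graph.** In [3, Proposition 4.1], $H^+=\{1,2\}$. When $h_1<0$, that proposition leaves the alternatives $J^+=\{1\}$ and $J^+=\{2\}$. Parts (i) and (iii) show that $J^+=\{2\}$.

## 5. Dependence on $d_I$

### The reproduction number and the set $J^+$

Parts (a) and (b) below are [3, Theorems 2.6 and 2.7]. For positive rates see also [4, 7]. The proofs of (a) in [3, 7] rest on Karlin's theorem on spectral bounds. We use a test vector instead, in the spirit of [4, Section 4]. Taking a power of a positive eigenvector is a familiar device, and only (c) is claimed as a new result.

**Proposition 2.** *In (a) and (b), drop the assumption on $H^\pm$ and assume only $\gamma\ne0$.*

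**(a)** *If $\beta$ is not a multiple of $\gamma$, then $R_0$ is strictly decreasing in $d_I$.*

**(b)** *With the conventions $0/0=0$ and $c/0=\infty$ for $c>0$,*

$$\lim_{d_I\to0}R_0=\max_j\frac{\beta_j}{\gamma_j},\qquad\lim_{d_I\to\infty}R_0=\frac{\sum_j\alpha_j\beta_j}{\sum_j\alpha_j\gamma_j}.$$

**(c)** *In the setting of Theorem 1, regard $J^+$ as a function of $d_I$. If $0<d'<d$ and $R_0(d)>1$, then $J^+(d)\subseteq J^+(d')$. Moreover, $J^+=H^+$ for small $d_I$.*

*Proof.* Let $0<d'<d$ and $p=d/d'$. For $u\gg0$, convexity gives $u_k^p-u_j^p\ge pu_j^{p-1}(u_k-u_j)$. With powers taken componentwise, it follows that

$$d'(Qu^p)_j\ge u_j^{p-1}\,d\,(Qu)_j. \tag{11}$$

By strict convexity and irreducibility, this is strict for some $j$ unless $u$ is constant.

(a) Let $R=R_0(d)$, let $\psi$ correspond to $d$, and let $V'$ be the matrix $V$ at $d'$. By (5),

$$d(Q\psi)_j+(\beta_j/R-\gamma_j)\psi_j=0.$$

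Since $\beta\ne R\gamma$, the vector $\psi$ is not constant. By (11), with $y=D\psi^p$, the vector $(F/R-V')y$ is nonnegative and nonzero. Multiplying by $(V')^{-1}$ gives $(V')^{-1}Fy\gg Ry$. Hence $R_0(d')>R$.

(b) The case $\beta=0$ is trivial. Otherwise, take the $j$th row of (3), and then the sum of all rows, to get

$$\frac{\beta_j}{\gamma_j+d_I|L_{jj}|}\le R_0=\frac{\sum_k\beta_k\phi_k}{\sum_k\gamma_k\phi_k}\le\max_k\frac{\beta_k}{\gamma_k}.$$

This gives the first limit. Now normalize $\sum_k\phi_k=1$. The vector $d_IL\phi=\operatorname{diag}(\gamma_j)\phi-F\phi/R_0$ is a difference of two nonnegative vectors with the same sum, which is at most $\max_k\gamma_k$. So $L\phi\to0$ as $d_I\to\infty$. Hence $\phi\to\alpha$, which gives the second limit.

(c) By (a), $R_0(d')>1$. By (11), $z(d)^p$ belongs to the set $K_0$ for $d'$. Thus $z(d')\ge z(d)^p$, which gives the inclusion. For small $d_I$, we have $R_0>1$ by (b), and (4) shows that the indicator vector of $H^+$ lies in $K_0$. Then $J^+=H^+$. ∎

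### The limit $d_I\to0$

The next statement is [3, Theorem 3.16], with its three cases written as one formula. The symmetric case was studied by Li and Peng [11]. For related bounds on the prevalence in each patch, see [9].

**Proposition 3.** *Assume all $\gamma_j>0$, and put $r_j=\max\{\beta_j/\gamma_j-1,0\}$. Let $d_I\to0$ and $d_I/d_S\to d_0\in[0,\infty]$. Put $\sigma_j=1$ on $H^-$ and $\sigma_j=1/(1+d_0r_j)$ on $H^+$, with $1/\infty=0$. Then the endemic equilibrium satisfies*

$$(S_j,I_j)\to\frac{N\alpha_j\sigma_j\,(1,\ r_j)}{\sum_k\alpha_k\sigma_k(1+r_k)}.$$

*Proof.* By Proposition 2(b), $R_0>1$ for small $d_I$. Write $u=u^\varepsilon$ and $x_j=I_j/S_j=\varepsilon u_j/(1-u_j)$. Equation (7) reads

$$d_I\frac{(Qu)_j}{u_j}=\gamma_j-\frac{\beta_j}{1+x_j}. \tag{12}$$

Put $q=\max_j|L_{jj}|$ and $\bar r=\max_jr_j$. Choose $i$ maximizing $u_i$, and hence $x_i$. Then $(Qu)_i\le0$, so (12) gives $x_i\le\bar r$.

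For every $j$, we have $-qu_j\le(Qu)_j\le qu_i$ and $u_i/u_j\le x_i/x_j$. Therefore

$$0<x_j\le\bar r,\qquad -qd_I\le\gamma_j-\frac{\beta_j}{1+x_j}\le\frac{qd_I\bar r}{x_j}.$$

Any limit point $\xi\ge0$ of $x_j$ thus satisfies $\xi\ge\beta_j/\gamma_j-1$, with equality if $\xi>0$. So $x_j\to r_j$.

On $H^-$, (12) gives $(\gamma_j-\beta_j)u_j\le qd_I$, so $1-u_j\to1=\sigma_j$. On $H^+$, we have $1-u_j=1/(1+x_jd_I/d_S)\to\sigma_j$. Substituting these limits and $\varepsilon u_j=x_j(1-u_j)$ into (6) completes the proof. ∎
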